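# A short proof of the Baldi–Mourrain criterion for flat truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldi and Mourrain proved that, when Lasserre's moment hierarchy converges finitely, a generic optimal functional has a flat truncation at some order if and only if the support of the quadratic module of the minimizers is zero-dimensional. In that case every optimal functional has a flat truncation and the hierarchy is exact. We deduce this from three elementary lemmas, without a Nullstellensatz, a closedness theorem for truncated quadratic modules, or an appeal to the flat extension theorem. We also remove a degree hypothesis on the objective and correct the accompanying bound on the relaxation order.

## 1. Statement

Let $A=\mathbb R[X_1,\dots,X_n]$. Let $A_k$ be the space of polynomials of degree at most $k$, with $A_k=0$ for $k<0$. For $B\subset A$ write $B_k=B\cap A_k$. Fix $f\in A$ and nonzero $g_1,\dots,g_s\in A$, and put
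$$g_0=1,\qquad e_j=\lceil \deg g_j/2\rceil,\qquad e=\max(1,e_1,\dots,e_s).$$

We minimize $f$ on $S=\{x\in\mathbb R^n: g_j(x)\ge0\text{ for all }j\}$. As in [BM], the set $Z$ of minimizers is assumed to be nonempty. After subtracting a constant from $f$, **we assume that the minimum is $0$**. No compactness or Archimedean hypothesis is made.

Let $\mathcal I(Z)$ be the vanishing ideal of $Z$. If $Z$ is finite, its *interpolation degree* $\theta$ is the least $t$ with $A=A_t+\mathcal I(Z)$.

**The hierarchy** [Las]. An *order* is an integer $d\ge 0$ with $f\in A_{2d}$. Let $Q(d)$ be the set of finite sums of polynomials $p^2g_j$ with $0\le j\le s$ and $p\in A_{d-e_j}$. A linear functional $\lambda:A_{2d}\to\mathbb R$ is *feasible* if $\lambda(1)=1$ and $\lambda\ge0$ on $Q(d)$. Let $f_d$ be the infimum of $\lambda(f)$ over feasible $\lambda$, and let $F_d$ be the set of feasible functionals attaining it.

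Restrictions of feasible functionals are feasible, and so are evaluations at points of $S$. Hence $f_d\le f_{d+1}\le0$. Call $d$ *tight* if $f_d=0$. In that case every $d'\ge d$ is tight, $F_{d'}$ contains the evaluations at points of $Z$, and restriction maps $F_{d'}$ into $F_d$.

The hierarchy has *finite convergence* if some order is tight. It is *exact* if, in addition, for every $k$ there is a $d$ such that each $\lambda\in F_d$ agrees on $A_k$ with a probability measure on $S$.

**Flatness.** For $k\le d$, the moment matrix $H^k_\lambda$ is the matrix of the form $\lambda(pq)$ on $A_k$. A feasible $\lambda$ is *flat at $t$* if
$$0\le t\le d-e\qquad\text{and}\qquad \operatorname{rank}H^t_\lambda=\operatorname{rank}H^{t+e}_\lambda .$$
It is *flat* (has a flat truncation) if this holds for some $t$. An element of $F_d$ is *generic* if it maximizes $\operatorname{rank}H^d_\lambda$ over $F_d$.

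**The ideal.** Put
$$Q=\bigcup_d Q(d),\qquad M=Q+fA,\qquad I=M\cap(-M),\qquad J=\sqrt I .$$
The set $M$ is closed under addition and under multiplication by squares. Its *support* $I$ is an ideal, because every polynomial is a difference of two squares. Elements of $M$ are nonnegative on $Z$, so
$$f\in I\subset J\subset\mathcal I(Z),\qquad 1\notin J .$$

**Theorem.** *The following are equivalent.*

* **(a)** *The hierarchy has finite convergence, and $A/I$ has Krull dimension $0$.*
* **(b)** *For all large $d$, the set $F_d$ is nonempty and all its elements are flat.*
* **(c)** *For some $d$, a generic element of $F_d$ is flat.*

*Moreover, if a generic $\lambda^*\in F_d$ is flat at $t$, then:*

1. *The order $d$ is tight, $Z$ is finite, and $\theta\le t$.*
2. *$\ker H^{t+1}_{\lambda^*}=\mathcal I(Z)_{t+1}$. This space generates the ideal $\mathcal I(Z)=J$, so its zero set is $Z$.*
3. *For every $d'\ge d$, every element of $F_{d'}$ is flat at $t$ and at $\theta$.*
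4. *For every $d'\ge d$, the restrictions to $A_{d'+t+e}$ of the elements of $F_{d'}$ are exactly the convex combinations of evaluations at points of $Z$. In particular, the hierarchy is exact.*

## 2. Previous work and what is new

Curto and Fialkow [CF] showed that flat functionals come from atomic measures. Other proofs are in [Lau] and [LQ]. Lasserre, Laurent and Rostalski [LLR] proved eventual flatness over finite real varieties. Nie [Nie] proved that finite convergence is equivalent to eventual flatness of all optimal functionals. He assumed a finiteness condition on critical points, no duality gap, and attainment in the sum-of-squares relaxation.

The general criterion is the main theorem of Baldi and Mourrain [BM, Theorem 1], given in detail in their Theorems 4.1 and 4.4. Later work such as [HQ] builds on their results, and I know of no other proof of the criterion.

Their proof first determines the union of the closures of the truncated quadratic modules. It then develops the theory of modules with zero-dimensional support, and finally transfers that theory to $F_d$. It relies on the following outside results:

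* the closedness of a truncated quadratic module modulo the radical of its support [Mar, Lemma 4.1.4];
* a lemma on supports and a sum-of-squares identity of Scheiderer [Sch];
* the real Nullstellensatz, and its analogue for quadratic modules with support of dimension at most one [Mar, Corollary 7.4.2];
* the flat extension theorem;
* graded bases and regularity of ideals of points.

**The new proof** cites none of these results and no lemma of [BM]. It compares the kernels of optimal moment matrices directly with $J$.

* Lemma 1 shows that in each fixed degree all these kernels eventually contain $J$. It uses a first-order optimality condition, so it needs no sum-of-squares representation of $f$, exact or approximate.
* Lemma 2 uses one hyperplane separation to find an optimal functional whose kernel is exactly $J_d$.
* Lemma 3 obtains the representing measure and tightness from the spectral theorem.

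By the first two lemmas, the generic ranks are eventually the values of the Hilbert function $k\mapsto\dim A_k/J_k$. Flatness says that this function stops growing, which explains the criterion.

Besides finite-dimensional linear algebra and convexity, we use one textbook fact. A nonzero finitely generated $\mathbb R$-algebra has Krull dimension $0$ if and only if it is finite-dimensional [AM, Theorem 8.5 and Chapter 8, Exercise 3]. Since $I$ and $J$ lie in the same primes, this gives
$$\dim A/I=0\iff A=A_t+J\ \text{ for some }t. \tag{1}$$

There are two further contributions. First, [BM, Theorem 4.1] assumes $\deg f\le d+t+e$ to deduce tightness from flatness, and we do not. Second, Section 5 treats the order bound in [BM, Theorem 4.4]. Its literal statement follows from our Theorem. With the choice of parameter made in the proof and examples of [BM], however, the bound is false. We give a counterexample and a corrected bound.

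**Credit for the ingredients.** Reweighting a functional by a square, used in Lemma 1, is a standard device in sum-of-squares algorithms; see [BKS]. The kernel manipulations and the maximal-rank argument appear in [LLR]. Property (5) below is known in real algebra. The choice of complements in Lemma 2 is adapted from the closedness proofs in [PS] and [Mar, §4.1]. Step 1 of Lemma 3 reproves the Curto–Fialkow theorem, in the degree range of [BM, Lemma 3.17], by the truncated GNS construction as in [LQ].

## 3. Three lemmas

For $\lambda$ feasible of order $d$, put
$$N(\lambda)=\{p\in A_d:\lambda(p^2)=0\}.$$
The form $\lambda(pq)$ is positive semidefinite. By Cauchy–Schwarz, $N(\lambda)$ is therefore a subspace and $\ker H_\lambda^k=N(\lambda)_k$. The rank of $H^k_\lambda$ is the dimension of the image of $A_k$ in $A_d/N(\lambda)$. Hence, for $0\le t\le d-e$,
$$\lambda\text{ is flat at }t\iff A_{t+e}\subset A_t+N(\lambda). \tag{2}$$

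If $\lambda^*,\lambda\in F_d$, their midpoint lies in $F_d$ and has kernel $N(\lambda^*)\cap N(\lambda)$. By maximality of the rank,
$$\lambda^*\text{ generic in }F_d\ \Longrightarrow\ N(\lambda^*)\subset N(\lambda)\ \text{ for all }\lambda\in F_d. \tag{3}$$

**Lemma 1.** *Assume finite convergence and fix $k$. For all large $d$, every $\lambda\in F_d$ satisfies $J_k\subset N(\lambda)$.*

*Proof.* Let $\delta$ be tight, and take $d\ge\delta$, $\lambda\in F_d$ and $q\in A_{d-\delta}$. For small $|\varepsilon|$, the functional
$$p\mapsto\lambda\big((1+\varepsilon q)^2p\big),\qquad p\in A_{2\delta},$$
is positive at $1$ and nonnegative on $Q(\delta)$. It is thus a positive multiple of a feasible functional of order $\delta$. Since $f_\delta=0$ and $\lambda(f)=0$,
$$0\le\lambda\big((1+\varepsilon q)^2f\big)=2\varepsilon\,\lambda(qf)+\varepsilon^2\lambda(q^2f). \tag{4}$$
As $\varepsilon$ can have either sign, $\lambda(qf)=0$.

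Now let $h\in J$. For some $m\ge1$ we can write $-h^{2^m}=a+qf$ with $a\in Q$ and $q\in A$. For all large $d$ and all $\lambda\in F_d$, it follows that
$$0\le\lambda(h^{2^m})=-\lambda(a)\le0.$$
Repeated use of $\lambda(p)^2\le\lambda(p^2)$ gives $\lambda(h^2)=0$. Apply this to a basis of $J_k$. ∎

**Lemma 2.** *If $d$ is tight, there is $\sigma\in F_d$ with $N(\sigma)=J_d$.*

*Proof.* We first show that
$$a,b\in M,\quad a+b\in J\quad\Longrightarrow\quad a\in J. \tag{5}$$
Choose an odd $m$ with $(a+b)^m\in I$. Each term of the binomial expansion is a square times $a$ or a square times $b$, so it lies in $M$. Hence $a^m\in M$, and also $-a^m=\big((a+b)^m-a^m\big)-(a+b)^m\in M$. This proves (5).

For $0\le j\le s$, let $U_j=\{p\in A_{d-e_j}:pg_j\in J\}$, and choose a linear complement $W_j$ of $U_j$ in $A_{d-e_j}$. Fix a norm on $A_d$ and put
$$K=\operatorname{conv}\{w^2g_j:\ 0\le j\le s,\ w\in W_j,\ \|w\|=1\}\subset A_{2d}.$$
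This is the convex hull of a compact set, so it is compact.

The set $K$ does not meet $J$. Otherwise (5) would put one of the polynomials $w^2g_j$ in $J$. Then $(wg_j)^2\in J$, so $wg_j\in J$, and so $w\in U_j\cap W_j=0$. This contradicts $\|w\|=1$.

By strict separation, there is a linear functional $\sigma$ on $A_{2d}$ that vanishes on the subspace $J_{2d}$ and is positive on $K$. Let $p=u+w$ with $u\in U_j$ and $w\in W_j$. Then $p^2g_j-w^2g_j=(u+2w)ug_j\in J_{2d}$, so
$$\sigma(p^2g_j)=\sigma(w^2g_j)\ge0,\qquad\text{with equality if and only if }p\in U_j .$$
Since $U_0=J_d$ and $1\notin J$, we may scale $\sigma$ so that $\sigma(1)=1$. Then $\sigma$ is feasible and $N(\sigma)=J_d$. Finally $f\in J_{2d}$, so $\sigma(f)=0=f_d$. ∎

**Lemma 3.** *If $\lambda\in F_d$ is flat at $t$, then $d$ is tight, and $\lambda$ agrees on $A_{d+t+e}$ with a convex combination of evaluations at points of $Z$.*

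*Proof.* **Step 1: a measure on $S$.** Give $A_d/N(\lambda)$ the inner product $\langle[p],[q]\rangle=\lambda(pq)$. Let $V$ be the image of $A_t$. By (2), it is also the image of $A_{t+e}$. For $p\in A_d$, let $\pi(p)$ be the orthogonal projection of $[p]$ onto $V$.

For $p,q\in A_t$, the number
$$\lambda(X_ipq)=\langle[X_ip],[q]\rangle=\langle[p],[X_iq]\rangle$$
depends only on $[p]$ and $[q]$. It defines a symmetric form on $V$, and hence a self-adjoint operator $T_i$ on $V$. Since $[X_iq]\in V$, we have $T_i[q]=[X_iq]$ for $q\in A_t$. These operators commute, because $\langle T_i[p],T_l[q]\rangle=\lambda(X_iX_lpq)$ is symmetric in $i$ and $l$.

For $p\in A_{d-1}$ and $q\in A_t$,
$$\langle\pi(X_ip),[q]\rangle=\lambda(X_ipq)=\langle[p],T_i[q]\rangle=\langle T_i\pi(p),[q]\rangle .$$
So $\pi(X_ip)=T_i\pi(p)$, and by induction $\pi(p)=p(T)[1]$ for all $p\in A_d$.

Define $\mu(p)=\langle p(T)[1],[1]\rangle$ for $p\in A$. If $p\in A_d$ and $q\in A_{t+e}$, then $[q]\in V$, so
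$$\mu(pq)=\langle\pi(p),\pi(q)\rangle=\langle[p],[q]\rangle=\lambda(pq).$$
Thus $\mu=\lambda$ on $A_{d+t+e}$.

By the spectral theorem, $V$ has an orthonormal basis $[u_1],\dots,[u_r]$ of common eigenvectors of the $T_i$, with $u_k\in A_t$. So there are points $\xi_k\in\mathbb R^n$ with $p(T)[u_k]=p(\xi_k)[u_k]$ for all $p$, and
$$\mu(p)=\sum_k\langle[1],[u_k]\rangle^2\,p(\xi_k).$$
The weights sum to $\mu(1)=1$. Each $\xi_k$ lies in $S$, because $\deg(u_k^2g_j)\le 2t+2e\le d+t+e$ and therefore
$$g_j(\xi_k)=\langle g_j(T)[u_k],[u_k]\rangle=\mu(u_k^2g_j)=\lambda(u_k^2g_j)\ge0 .$$

**Step 2: optimality.** Put $\nu=\lambda-\mu$ on $A_{2d}$. We claim that $\nu\ge0$ on $Q(d)$. Given $p\in A_{d-e_j}$, choose $q\in A_t$ with $[q]=\pi(p)$, and put $h=p-q\in A_{d-e_j}$. Then $h(T)[1]=\pi(h)=0$, so $\mu(h^2g_j)=0$. The polynomial $(p^2-h^2)g_j=q(p+h)g_j$ has degree at most $t+d+e_j$, so $\nu$ vanishes on it. Hence
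$$\nu(p^2g_j)=\nu(h^2g_j)=\lambda(h^2g_j)\ge0,$$
as claimed.

Since $\nu(1)=0$, the functional $\lambda+\nu$ is feasible. Optimality of $\lambda$ gives $\nu(f)\ge0$, so
$$0\le\mu(f)\le\lambda(f)=f_d\le0 .$$
Thus $d$ is tight, and every $\xi_k$ of positive weight lies in $Z$. ∎

## 4. Proof of the Theorem

**(a) ⇒ (b).** By (1), $A=A_t+J$ for some $t$, and so $A_{t+e}=A_t+J_{t+e}$. For large $d$, the set $F_d$ is nonempty, and Lemma 1 gives $J_{t+e}\subset N(\lambda)$ for all $\lambda\in F_d$. By (2), every such $\lambda$ is flat at $t$.

**(b) ⇒ (c).** A nonempty $F_d$ has an element of maximal rank.

**(c) ⇒ (a).** Let $\lambda^*\in F_d$ be generic and flat at $t$, and put $N=N(\lambda^*)$. By Lemma 3, $d$ is tight. By Lemma 2 and (3), $N\subset J$.

Let $P\subset J$ be the ideal generated by $N_{t+1}$. By (2), $A_{t+1}\subset A_t+P$. The subspace $A_t+P$ therefore contains $1$ and is stable under multiplication by each $X_i$. Hence
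$$A=A_t+P. \tag{6}$$
Now (1) gives $\dim A/I=0$.

**Assertions 1–4.** Keep the same notation, and recall that $P\subset J\subset\mathcal I(Z)$.

1. Tightness was proved above. By (6), $A=A_t+\mathcal I(Z)$. Evaluations at distinct points are linearly independent, so $Z$ is finite, and $\theta\le t$.

2. If $p\in\mathcal I(Z)_{t+e}$, then Lemma 3 gives $\lambda^*(p^2)=0$. Together with $N\subset J$, this yields
$$N_{t+e}=\mathcal I(Z)_{t+e}. \tag{7}$$
In particular $N_{t+1}=\mathcal I(Z)_{t+1}$. By (6), $\mathcal I(Z)=\mathcal I(Z)_t+P=P$. Hence $P=J=\mathcal I(Z)$.

3. Any $\lambda\in F_{d'}$ restricts to an element of $F_d$. So (3) and (7) give $\mathcal I(Z)_{t+e}\subset N(\lambda)$. For $\theta\le\tau\le t$ we have $A_{\tau+e}=A_\tau+\mathcal I(Z)_{\tau+e}$, so $\lambda$ is flat at $\tau$ by (2).

4. By assertion 3 and Lemma 3, each $\lambda\in F_{d'}$ agrees on $A_{d'+t+e}$ with a convex combination of evaluations at points of $Z$. Conversely, every such combination lies in $F_{d'}$, because $d'$ is tight. Letting $d'$ grow gives exactness. ∎

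## 5. The relaxation order

This section is not needed for the Theorem. Assume (a), and put $D=\max(e,\lceil\deg f/2\rceil)$, with the convention $\deg 0=0$.

The second part of [BM, Theorem 4.4] states that there is a $\delta$ with $f\in\overline{Q(\delta)}$ such that all elements of $F_d$ are flat at $\theta$ whenever

* **(i)** $\big(\sqrt[\mathbb R]{Q\cap-Q}\big)_{2\delta+2\theta+2D-\deg f}\subset\overline{Q(d)}$, where $\sqrt[\mathbb R]{\ \cdot\ }$ is the real radical;
* **(ii)** $\mathcal I(Z)_{2\theta+2D}\subset\overline{Q(d)+(fA)_{2d}}$;
* **(iii)** $\delta+2\theta+2D-\deg f\le d$.

The condition $f\in\overline{Q(\delta)}$ is equivalent to tightness of $\delta$. It clearly implies tightness. Conversely, let $\delta$ be tight and let $\lambda$ be any functional on $A_{2\delta}$ that is nonnegative on $Q(\delta)$. Adding an evaluation at a point of $Z$ and normalizing gives a feasible functional, so $\lambda(f)\ge0$. By separation, $f\in\overline{Q(\delta)}$.

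As an existence statement about $\delta$, the claim follows from assertion 3. Take for $\delta$ an order at which a generic optimal functional is flat, and note that (iii) forces $d\ge\delta$.

The proof and examples in [BM], however, take $\delta$ to be the *least* tight order. That proof shows that optimal functionals vanish on $(fA)_{2\theta+2D}$, whereas (ii) involves the possibly larger space $(fA)_{2d}$. The example below shows that the conclusion can then fail. The following bound holds for every tight $\delta$ and does not need (i).

**Proposition.** *Let $Z$ be finite, let $\delta$ be tight, and let $d\ge\max(\delta,\theta+e)$. Put $m=\max\big(0,\,2(d-\delta)-1\big)$. If*
$$\mathcal I(Z)_{2\theta+2e}\subset\overline{Q(d)+fA_m}, \tag{8}$$
*then every $\lambda\in F_d$ is flat at $\theta$. The conditions on $d$, including (8), hold in each of the following cases:*

* *(iii) holds, and (ii) holds with $(fA)_{2\theta+2D}$ in place of $(fA)_{2d}$;*
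* *(ii) holds at an order $d_0$, and $d\ge d_0+\delta+1-\lceil\deg f/2\rceil$.*

*Proof.* Let $\lambda\in F_d$ and $k=d-\delta$. We claim that $\lambda$ vanishes on $fA_m$. For $k=0$ this is the equality $\lambda(f)=0$, so let $k\ge1$.

The linear term in (4) vanishes, so the form $B(p,q)=\lambda(pqf)$ on $A_k$ is positive semidefinite. Its kernel contains $1$. If $p\in A_{k-2}$ is in the kernel, then
$$B(X_ip,X_ip)=B(p,X_i^2p)=0,$$
so $X_ip$ is in the kernel too. By induction the kernel contains $A_{k-1}$. Hence $\lambda$ vanishes on $fA_{2k-1}$, as claimed.

By (8), $\lambda(-p^2)\ge0$ for every $p\in\mathcal I(Z)_{\theta+e}$. Thus $\mathcal I(Z)_{\theta+e}\subset N(\lambda)$, and (2) gives flatness at $\theta$.

For the two cases, note that $\mathcal I(Z)$ contains polynomials of every degree greater than $\theta$. So either version of (ii) can hold only at orders at least $\theta+D$. Also $\delta\ge\lceil\deg f/2\rceil$. In both cases it follows that $d\ge\max(\delta,\theta+e)$. In the first case $m\ge d-\delta\ge2\theta+2D-\deg f$. In the second, $d>d_0$ and $m\ge2d_0-\deg f$. Either way (8) holds. ∎

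**Example.** In $\mathbb R[x,y]$, take
$$f=x^2,\qquad g_1=y^2+y,\qquad g_2=y^2-y,\qquad g_3=1+x^2-4y^2 .$$
The first two constraints say that $y=0$ or $|y|\ge1$. Hence $Z=\{(0,0)\}$, $\theta=0$ and $e=D=1$. The least tight order is $\delta=1$.

Conditions (i)–(iii) hold for $d=2$. Condition (iii) is immediate. Condition (i) holds because $(4,2)$ is an interior point of $S$, so $Q\cap-Q=0$. For (ii), put $C=Q(2)+fA_2$. The identity
$$-3y^2=2(y-1)^2g_1+2(y+1)^2g_2+y^2g_3-y^2f$$
shows that $C$ contains $\pm y^2$ as well as $\pm x^2$. In particular, (a) holds. The cone $C$ also contains
$$\pm2xy=(x\pm y)^2-x^2-y^2\qquad\text{and}\qquad \varepsilon\pm2z=\frac{(\varepsilon\pm z)^2-z^2}{\varepsilon}$$
for $z\in\{x,y\}$ and $\varepsilon>0$. So $\mathcal I(Z)_2\subset\overline C$, which is (ii).

Define $\lambda$ on $A_4$ by
$$\lambda(1)=1,\qquad\lambda(y^2)=\lambda(y^4)=\tfrac14,\qquad\lambda(x^2y^2)=1,\qquad\lambda(x^4)=6,$$
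and $\lambda=0$ on all other monomials. In the basis $1,y^2,x^2,y,xy,x$,
$$H^2_\lambda=\begin{pmatrix}1&1/4&0\\1/4&1/4&1\\0&1&6\end{pmatrix}\oplus\operatorname{diag}\big(\tfrac14,1,0\big).$$
The first block has leading minors $1,\ 3/16,\ 1/8$, so it is positive definite. For $p=a+by+cx$,
$$\lambda(p^2g_1)=\tfrac14(a+b)^2+c^2,\qquad\lambda(p^2g_2)=\tfrac14(a-b)^2+c^2,\qquad\lambda(p^2g_3)=\tfrac14b^2+2c^2 .$$
So $\lambda$ is feasible, and $\lambda(f)=0$ gives $\lambda\in F_2$. The ranks of $H^0_\lambda,H^1_\lambda,H^2_\lambda$ are $1,2,5$, so $\lambda$ is not flat at any degree.

The Proposition, with $d_0=2$, gives flatness for all $d\ge3$. Its bound is therefore attained in this example.
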